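\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\title{\bf Uniform stability for statistics on squarefree polynomials in type B/C, with the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jim\'enez Rolland and Wilson proved that the normalized sum of a fixed hyperoctahedral character polynomial over the squarefree polynomials of degree $n$ in $\F_q[T]$ converges to a series formed from the stable cohomology of the hyperplane complements of type B/C. We show that their formula holds for all class functions on $B_n$ simultaneously, with error at most $Cq^{-(n+1)/3}$ times the $L^2$ norm. The constant $C$ is absolute. The exponent $1/3$ is optimal for every $q$, so the uniform statement does not hold with square-root cancellation. We also show that the formula holds uniformly for character polynomials of degree at most $k_n$ exactly when $n-k_n\to\infty$. The same results hold in type A. The uniform estimate extends to the orbit configuration spaces studied by Casto, with exponent $1/3$ for curves and $1/2-\eps$ in higher dimension.
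\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Hyperplane complements and statistics on $\F_q[T]$}

Let $q$ be an odd prime power, and let $\cY_n(\F_q)$ consist of the monic $f\in\F_q[T]$ of degree $n$ that are squarefree and prime to $T$. Frobenius permutes the $2n$ square roots of the zeroes of $f$, and so determines a conjugacy class $\sigma_f$ in the hyperoctahedral group $B_n$. For a class function $\chi$ on $B_n$ put
\[
E_n(\chi)=q^{-n}\sum_{f\in\cY_n(\F_q)}\chi(\sigma_f).
\]
Let $\cM_{BC_n}(\C)$ be the complement in $\C^n$ of the hyperplanes $z_i=0$ and $z_i=\pm z_j$. Jim\'enez Rolland and Wilson \cite[Theorem 4.1]{JRW} proved that
\begin{equation}\label{EqTrace}
E_n(\chi)=\sum_{d=0}^n(-q)^{-d}\,\big\langle\chi,H^d(\cM_{BC_n}(\C);\C)\big\rangle_{B_n}.
\end{equation}
Their main theorem \cite[Theorem 4.9]{JRW} concerns a \emph{character polynomial} $P$, meaning a polynomial in the numbers of positive and negative cycles of each length. It states that the following limit and series converge and are equal:
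\begin{equation}\label{EqJRW}
L(P):=\lim_{n\to\infty}E_n(P)=\sum_{d=0}^\infty(-q)^{-d}\lim_{m\to\infty}\big\langle P,H^d(\cM_{BC_m}(\C);\C)\big\rangle_{B_m}.
\end{equation}

In \eqref{EqJRW} the statistic is fixed before $n$ grows, so it involves only boundedly many irreducible characters of $B_n$. We remove this restriction. Each irreducible character of $B_n$ belongs to a stable family, obtained by lengthening the first row of its first Young diagram, and this family is given by a single character polynomial. Extending linearly attaches to every class function $\chi$ a character polynomial $P_\chi$ that restricts to $\chi$ (Definition \ref{DefExt}). Write $\|\chi\|^2=\langle\chi,\chi\rangle_{B_n}$.\medskip

\noindent{\bf Theorem \ref{ThmMain} (Uniform stability for all class functions).} {\it There is an absolute constant $C$ such that, for every odd prime power $q$, every $n$, and every class function $\chi$ on $B_n$,
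\[
\big|E_n(\chi)-L(P_\chi)\big|\le C\,q^{-(n+1)/3}\,\|\chi\|.
\]}

If $\chi$ is the restriction of $P$ and $n\ge2\deg P$, then $P_\chi=P$, and we are in the situation of \eqref{EqJRW}. But the theorem also applies to every irreducible character, with no factor for its dimension. Such a bound cannot come from estimating \eqref{EqTrace} term by term. The total cohomology has dimension $2^nn!$, so some multiplicities grow faster than any exponential in $n$.

\subsection*{Convergence and nonconvergence results}

One might expect the error in Theorem \ref{ThmMain} to be $q^{-n/2+o(n)}$. This is true for irreducible characters whose second row has length $o(n)$ (Proposition \ref{PropIndividual}). It is false in general. The characters indexed by $((a,b,1^{a+j}),\varnothing)$ have a secondary term, which gives the following.\medskip

\noindent{\bf Theorem \ref{ThmSharp} (The exponent $1/3$ is optimal).} {\it For every odd prime power $q$ there is $c_q>0$ such that, for all large $n$, some irreducible character $\chi$ of $B_n$ satisfies $|E_n(\chi)-L(P_\chi)|\ge c_q\,q^{-n/3}$.}\medskip

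One can also ask how quickly the degree of an arbitrary $P$ may grow in \eqref{EqJRW}. Let $\|P\|$ be the eventual value of the norm of $P$ on $B_m$ as $m\to\infty$.\medskip

\noindent{\bf Theorem \ref{ThmDegree} (Character polynomials of growing degree).} {\it For every $\eps>0$ there is $C_\eps$ such that, for all odd $q$, all $n$, and all $P$ of degree at most $n$,
\[
|E_n(P)-L(P)|\le C_\eps\,q^{-(1-\eps)(n-\deg P)}\,\|P\|.
\]
For fixed $q$, the difference $E_n(P)-L(P)$ tends to zero uniformly over $\deg P\le k_n$, $\|P\|\le1$ if and only if $n-k_n\to\infty$.}\medskip

The proofs rest on two facts. The first is an exact formula for $E_n(\chi)$ as an alternating sum of stable values, beginning with $L(P_\chi)$ (Theorem \ref{ThmInversion}). The second is a bound for the stable values in terms of both the size of a diagram and its first row (Theorem \ref{ThmRow}). To obtain it we divide an Euler product by two explicit factors, and evaluate the norm of the quotient as a product of Gaussian integrals.

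\subsection*{Statistics in type A and on orbit configuration spaces}

All three theorems hold in type A, for $S_n$ and all monic squarefree polynomials over any finite field. In that case the limit is the cohomological series of Church, Ellenberg and Farb \cite[Theorem 1]{CEF}.

We work throughout with configurations of points on a variety $U$ that carries a Galois cover with group $G$, and with class functions on $G\wr S_n$. When $U$ is a curve, Theorems \ref{ThmMain} and \ref{ThmSharp} hold with constants depending on the cover. When $\dim U\ge2$, the error is $O(q^{-(1/2-\eps)n}\|\chi\|)$ (Theorem \ref{ThmHigher}), and $1/2$ cannot be increased in general (Example \ref{ExSurface}).

\subsection*{Related work}

\subsubsection*{Work of Casto}

Casto \cite[Theorems 1.4 and 1.5]{Casto} extended \eqref{EqJRW} to orbit configuration spaces, building on Farb and Wolfson \cite{FW}. In type B/C he also bounded the multiplicities in \eqref{EqJRW} by a polynomial in $d$. These results concern one character polynomial at a time, and the bounds depend on it.

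\subsubsection*{Generating functions}

Fulman \cite{Fulman}, Chen \cite{Chen} and Howe \cite{Howe} computed limits of this kind from Euler products. Lemma \ref{LemGF} is a form of their computation. For fixed $P$ that method already gives exponential convergence. Our contribution is the uniformity in the statistic, together with the optimal exponent and the optimal range of degrees.

\subsubsection*{Other related work}

Hersh and Reiner \cite{HR} proved that $H^d$ of the braid arrangement complement stabilizes exactly at $n=3d+1$. Our exponent $1/3$ is an arithmetic counterpart of their theorem; see Example \ref{ExRange}. Rodgers \cite{Rodgers} and Gorodetsky \cite{Gorodetsky} used expansions in irreducible characters to study factorization statistics in short intervals. Hyde \cite{Hyde} and Petersen and Tosteson \cite{PT} gave analogues of \eqref{EqTrace} without the squarefree condition. Theorem \ref{ThmInversion} is modelled on the formula of Briand, Orellana and Rosas \cite{BOR} that recovers Kronecker coefficients from their stable values. The Gaussian description of the norm goes back to Bargmann \cite{Bargmann}.

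\section{Foundations: symmetric functions and character polynomials}

\subsection{The representation theory of $\W_n$}

Let $G$ be a finite group and $\W_n=G\wr S_n$. Thus $G=1$ gives $S_n$, and $G=\{\pm1\}$ gives $B_n$. For a conjugacy class $c$ of $G$ put $m_c=|G|/|c|$, so that $\sum_c1/m_c=1$. Let $X_{r,c}(\sigma)$ be the number of $r$--cycles of $\sigma\in\W_n$ whose cycle product lies in $c$.

\begin{defn}{\bf (Labels and their rows).}
A \emph{label} $\nu$ is a family of partitions indexed by the irreducible characters of $G$. Its total size is $|\nu|$. Its \emph{rows} $\nu_1\ge\nu_2\ge\cdots\ge0$ are the parts of the partition indexed by the trivial character. We regard a partition as a label whose other components are empty. For $i\ge1$, let $\nu^{(i)}$ be the label with rows
\[
(\nu_1+1,\ldots,\nu_{i-1}+1,\nu_{i+1},\nu_{i+2},\ldots)
\]
and the same other components as $\nu$. Its size $|\nu|-\nu_i+i-1$ is strictly increasing in $i$.
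\end{defn}

The irreducible characters $\chi^\nu$ of $\W_n$ are indexed by the labels of size $n$. Let $\Lambda$ be the complex algebra of symmetric functions with one alphabet $x^\psi$ for each irreducible character $\psi$ of $G$. Give it the Hermitian inner product for which the products of Schur functions $s_\nu$ are orthonormal. It is the polynomial ring on the elements $p_{r,c}=\sum_\psi\psi(c)p_r(x^\psi)$. By \cite[Chapter I, Appendix B]{Mac}, distinct monomials in these elements are orthogonal, and
\begin{equation}\label{EqFrob}
\Big\|\prod_{r,c}p_{r,c}^{a_{r,c}}\Big\|^2=\prod_{r,c}(m_cr)^{a_{r,c}}a_{r,c}!\,,
\qquad
p_\sigma:=\prod_{r,c}p_{r,c}^{X_{r,c}(\sigma)}=\sum_{|\nu|=n}\chi^\nu(\sigma)s_\nu .
\end{equation}
For a formal series $F$ in the $p_{r,c}$, we write $F_k$ for its part of degree $k$.

Let $h_k$ and $e_k$ be the complete and elementary symmetric functions in the alphabet of the trivial character. Put
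\[
\Omega(z)=\sum_kh_kz^k=\exp\Big(\sum_{r,c}\frac{z^rp_{r,c}}{m_cr}\Big),
\qquad\text{so that}\qquad \Omega(z)^{-1}=\sum_ke_k(-z)^k .
\]
Adjoining a variable $z$ to this alphabet is the substitution $\tau_z\colon p_{r,c}\mapsto p_{r,c}+z^r$.

For $a\in\Z$ define a linear operator $J_a$, lowering degree by $a$, by
\[
J_as_\nu=\begin{cases}(-1)^{i-1}s_{\nu^{(i)}}&\text{if }a=\nu_i-i+1,\\0&\text{if there is no such }i.\end{cases}
\]
In the first case $\{\nu_j-j+1\}_j=\{a\}\cup\{\nu^{(i)}_j-j\}_j$, so $a$ and $\nu^{(i)}$ determine $\nu$. Hence the nonzero vectors $J_as_\nu$ are orthonormal. The adjoint $J_a^*$ is Bernstein's operator, which prepends a row of length $a$ and straightens the result. We use the standard identities \cite[I.5, Example 29]{Mac}
\begin{equation}\label{EqBernstein}
\sum_az^aJ_a=\Omega(1/z)^{-1}\,\tau_z,\qquad\sum_az^aJ_a^*=\Omega(z)\,\tau_{1/z}^{-1}.
\end{equation}

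\subsection{Character polynomials}

A character polynomial is an element of $\C[X_{r,c}]$, where $\deg X_{r,c}=r$. Define character polynomials $P_\lambda$, of degree at most $|\lambda|$, by
\[
\sum_\lambda P_\lambda s_\lambda=\Omega(1)^{-1}\prod_{r,c}(1+p_{r,c})^{X_{r,c}} .
\]
At $\sigma\in\W_n$ the right side is $\sum_aJ_ap_\sigma$. Therefore
\begin{equation}\label{EqP}
\sum_{|\lambda|=k}P_\lambda(\sigma)s_\lambda=J_{n-k}\,p_\sigma,
\qquad\text{and}\qquad
P_{\nu^{(i)}}=(-1)^{i-1}\chi^\nu\ \text{ on }\W_{|\nu|}.
\end{equation}
In particular, for $n\ge|\lambda|+\lambda_1$, the restriction of $P_\lambda$ to $\W_n$ is the irreducible character obtained by giving $\lambda$ a new first row. So the $P_\lambda$ are linearly independent. By a dimension count, those with $|\lambda|\le k$ form a basis for the character polynomials of degree at most $k$. This basis is orthonormal for the stable norm $\|P\|$.

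\begin{defn}\label{DefExt}{\bf (The character polynomial of a class function).}
For $\chi=\sum_{|\nu|=n}a_\nu\chi^\nu$, put $P_\chi=\sum_\nu a_\nu P_{\nu^{(1)}}$.
\end{defn}

\subsection{Existing results on point counts}

Let $\widetilde U$ be a smooth, geometrically connected, quasiprojective variety over $\F_q$ of dimension $D\ge1$, on which $G$ acts freely. Put $U=\widetilde U/G$ and $Q=q^D$. From now on $\cY_n(\F_q)$ is the collection of finite sets $f$ of closed points of $U$ of total degree $n$. The class $\sigma_f$ in $\W_n$ has one cycle of type $(r,c)$ for each point of $f$ with degree $r$ and Frobenius class $c$. We put $E_n(\chi)=Q^{-n}\sum_f\chi(\sigma_f)$.

\emph{Type A} is the case $G=1$, $U=\mathbb A^1$. \emph{Type B/C} is the case of the squaring map $\mathbb G_m\to\mathbb G_m$ with $q$ odd; it recovers the definitions of the introduction.

Let $N_{r,c}$ be the number of closed points of $U$ of degree $r$ and class $c$. The Chebotarev theorem for varieties \cite{Lang} gives a constant $A$ with
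\begin{equation}\label{EqCheb}
N_{r,c}=\frac{Q^r}{m_cr}\,(1+\eta_{r,c}),\qquad|\eta_{r,c}|\le Aq^{-r/2}.
\end{equation}
In types A and B/C we may take $A=5$, since half of $\F_{q^r}^\times$ consists of squares and the proper subfields of $\F_{q^r}$ containing $\F_q$ have at most $2q^{r/2}$ elements in all.

The zeta function $Z_U(y)$ is rational and has a simple pole at $1/Q$. It has no other pole in $|y|<q/Q$ and no zero in $|y|<q^{1/2}/Q$ \cite{Deligne}. Consequently
\[
\gamma(z):=(1-z)\prod_{r,c}\big(1+z^rQ^{-r}\big)^{N_{r,c}}=(1-z)\,\frac{Z_U(z/Q)}{Z_U(z^2/Q^2)}
\]
extends holomorphically to $|z|<q^{3/4}$ if $D=1$, and to $|z|<q$ if $D\ge2$. Explicitly,
\begin{equation}\label{EqGamma}
\gamma(z)=1-z^2/q\quad\text{in type A},\qquad\gamma(z)=\frac{1-z^2/q}{1+z/q}\quad\text{in type B/C}.
\end{equation}

\begin{notn}{\bf (Constants).}
The symbols $C$, $C_\eps$, $C_\alpha$ denote constants that may change from line to line. In types A and B/C they depend only on the subscript, and not on $q$. In other cases they may also depend on the cover.
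\end{notn}

\section{Convergence and nonconvergence results for the stable values}

\subsection{Generating functions}

By \eqref{EqFrob},
\begin{equation}\label{EqPhi}
\Phi:=\sum_\nu E_{|\nu|}(\chi^\nu)\,s_\nu=\prod_{r,c}\big(1+Q^{-r}p_{r,c}\big)^{N_{r,c}}=\Omega(1)\prod_{r,c}g_{r,c}(p_{r,c}),
\end{equation}
where $g_{r,c}$ is the entire function
\[
g_{r,c}(w)=(1+Q^{-r}w)^{N_{r,c}}\,e^{-w/(m_cr)}.
\]

We interpret a product such as $\prod g_{r,c}(w_r+p_{r,c})$ coefficient by coefficient. The coefficient of a monomial is a finite product of Taylor coefficients, multiplied by a tail of $\prod g_{r,c}(w_r)$. By \eqref{EqCheb},
\[
\log g_{r,c}(w)=O\big(|w|q^{-r/2}+|w|^2Q^{-r}\big)\qquad\text{for }|w|\le Q^r/2 .
\]
So the tails converge uniformly when $|w_r|\le2\rho^r$ for a fixed $\rho<q^{1/2}$. In this range the coefficients depend holomorphically on parameters, and identities between Taylor expansions of partial products pass to the limit.

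\begin{lem}\label{LemGF}{\bf (The generating function of the stable values).}
The limits $L_\lambda=\lim_nE_n(P_\lambda)$ exist, and
\[
\cL:=\sum_\lambda L_\lambda s_\lambda=\prod_{r,c}g_{r,c}(1+p_{r,c}).
\]
\end{lem}

\begin{proof}
Apply $\sum_az^aJ_a$ to $\Phi$, and use \eqref{EqBernstein}, \eqref{EqP} and $\tau_z\Omega(1)=\Omega(1)/(1-z)$. This gives
\begin{equation}\label{EqF}
F(z):=\sum_{\lambda,n}z^{n-|\lambda|}E_n(P_\lambda)\,s_\lambda=\frac{\Omega(1)}{(1-z)\,\Omega(1/z)}\prod_{r,c}g_{r,c}(z^r+p_{r,c}).
\end{equation}
Each coefficient on the right is holomorphic in $0<|z|<q^{1/2}$, apart from an at most simple pole at $z=1$. The limit is the value of $(1-z)F(z)$ there.
\end{proof}

We write $L(P)=\lim_nE_n(P)$ in all cases. To pass beyond $|z|=q^{1/2}$, define for $|z|<Q$ and $\delta\in\{0,1\}$
\[
\kappa_{r,c}(w)=\Big(1+\frac{w}{Q^r+z^r}\Big)^{N_{r,c}}\exp\Big(-\frac{(1-z^rQ^{-r})\,w}{m_cr}\Big),
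\qquad
K^\delta(z)=\prod_{r,c}\kappa_{r,c}(\delta+p_{r,c}).
\]
Then
\begin{equation}\label{EqLocal}
g_{r,c}(z^r+w)=g_{r,c}(z^r)\,\exp\Big(-\frac{z^rw}{m_crQ^r}\Big)\,\kappa_{r,c}(w).
\end{equation}
Taking the product over $r$ and $c$, we obtain for $|z|<1$
\begin{equation}\label{EqFactor}
\prod_{r,c}g_{r,c}(\delta+z^r+p_{r,c})=\gamma(z)\,(1-z/Q)^\delta\,\Omega(z/Q)^{-1}K^\delta(z).
\end{equation}

\subsection{Decay of the stable values}

For $a,k\ge0$ define $\ell(a,k)\ge0$ by
\[
\ell(a,k)^2=\sum_{\lambda_1=a,\ |\lambda|=a+k}|L_\lambda|^2 .
\]

\begin{thm}\label{ThmRow}{\bf (Decay in terms of the first row).}
Let $\eps>0$. Suppose that $q^\eps\le t\le q^{1/2-\eps}$ and $q^{1/2}\le\rho\le Q/t$, and that $\gamma$ is holomorphic on $|z|\le\rho$. Then
\[
\ell(a,k)\le C_\eps\,\rho^{-a}\,t^{-k}\max_{|z|=\rho}|\gamma(z)|\qquad\text{for all }a,k\ge0.
\]
\end{thm}

The proof uses two lemmas, which control the last two factors in \eqref{EqFactor}.

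\begin{lem}\label{LemGauss}{\bf (Bounding the Euler product).}
The coefficients of $K^\delta(z)$ are holomorphic in $|z|<Q$. If $1\le t\le q^{1/2-\eps}$ and $t|z|^2\le Q^2q^{-\eps}$, then $\|K^\delta(z)_j\|\le C_\eps t^{-j}$ for all $j$.
\end{lem}

\begin{proof}
Fix $(r,c)$ and omit it from the notation. Put $\zeta=(z/Q)^r$ and $u=w/(Q^r(1+\zeta))$. By \eqref{EqCheb},
\begin{equation}\label{EqKappa}
\kappa(w)=\big((1+u)e^{-u}\big)^{N}\exp\Big(\frac{\eta+\zeta^2}{1+\zeta}\cdot\frac{w}{m_cr}\Big).
\end{equation}
Hence $\log\kappa(\delta)=O(q^{-r/2}+|z/Q|^{2r})$ for large $r$, locally uniformly in $|z|<Q$. This proves the first assertion.

Let $\xi$ be a standard complex Gaussian variable. Its powers are orthogonal, $\mathbb E|\xi|^{2a}=a!$, and $\mathbb E\,e^{\theta|\xi|^2}=(1-\theta)^{-1}$ for $\theta<1$. By \eqref{EqFrob}, any finite partial product $K'$ of $K^\delta(z)$ satisfies
\begin{equation}\label{EqGauss}
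\sum_jt^{2j}\|K'_j\|^2=\prod_{r,c}\mathbb E\,\big|\kappa_{r,c}\big(\delta+t^r\sqrt{m_cr}\,\xi\big)\big|^2,
\end{equation}
where the product runs over the factors of $K'$.

Take $w=\delta+t^r\sqrt{m_cr}\,\xi$, so that $|w|\le t^r\sqrt{m_cr}\,(1+|\xi|)$. The hypotheses give $|\zeta|\le2^{-\eps/2}$, so $|1+\zeta|^{-1}\le C_\eps$. We also have $|1+u|^2\le\exp(2\operatorname{Re}u+|u|^2)$. Therefore \eqref{EqKappa} yields
\begin{align*}
\log|\kappa(w)|^2&\le N|u|^2+\frac{2\,|\eta+\zeta^2|\,|w|}{|1+\zeta|\,m_cr}\\
&\le C_\eps\big(t^{2r}Q^{-r}+t^rq^{-r/2}+t^r|\zeta|^2\big)(1+|\xi|^2)\ \le\ \theta_r\,(1+|\xi|^2),
\end{align*}
with $\theta_r=C_\eps q^{-\eps r}$. If $\theta_r\le1/2$, the corresponding factor of \eqref{EqGauss} is at most $e^{\theta_r}/(1-\theta_r)\le e^{3\theta_r}$. The product of all such factors is at most $C_\eps$.

If $\theta_r>1/2$, then $q^r\le C_\eps$. There are boundedly many such pairs $(r,c)$, and for them $t^r\sqrt{m_cr}\le C_\eps$. The definition of $\kappa$ gives $|\kappa(w)|\le e^{N|u|+2|w|}\le e^{C_\eps|w|}$, so each of these factors is also at most $C_\eps$.

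Thus \eqref{EqGauss} is bounded independently of $K'$. In each degree the partial products converge to $K^\delta(z)$, and the lemma follows.
\end{proof}

\begin{lem}\label{LemPieri}{\bf (Multiplication by $\Omega$).}
Let $F$ be a series with $\|F_j\|\le Mt_0^{-j}$ for all $j$. Let $0<t\le q^{-\eps}t_0$ and $|y|\le1/t$. Then $\|(\Omega(y)^{\pm1}F)_k\|\le C_\eps Mt^{-k}$ for all $k$.
\end{lem}

\begin{proof}
Let $\pi(j)=e^{O(\sqrt j)}$ be the number of partitions of size at most $j$. We claim that multiplication by $h_i$ or $e_i$ has norm at most $\pi(j)$ on degree $j$, whatever the value of $i$.

These operators change only the trivial component of a label, so we may fix the other components. By Pieri's rule, the matrix of $h_i$ then has entries $0$ and $1$, and it has at most $\pi(j)$ columns. A partition $\mu$ obtained from a partition $\lambda$ by adding a horizontal strip of size $i$ is determined by $(\mu_2,\mu_3,\ldots)\subseteq\lambda$. So each column has at most $\pi(j)$ nonzero entries, and the Hilbert--Schmidt norm is at most $\pi(j)$. Transposing diagrams gives the claim for $e_i$. It follows that
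\[
\|(\Omega(y)^{\pm1}F)_k\|\le\sum_{j\le k}t^{-(k-j)}\,\pi(j)\,Mt_0^{-j}\le Mt^{-k}\sum_j\pi(j)\,2^{-\eps j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRow}]
By \eqref{EqBernstein}, Lemma \ref{LemGF} and \eqref{EqFactor},
\[
\sum_az^aJ_a\cL_{a+k}=\gamma(z)\,(1-z/Q)\,\Big(\Omega(z/Q)^{-1}\,\Omega(1/z)^{-1}K^1(z)\Big)_k .
\]
The right side is holomorphic in $0<|z|\le\rho$. Let $|z|=\rho$ and $t_0=tq^{\eps/2}$. Then $t_0\le q^{1/2-\eps/2}$ and $t_0\rho^2\le Q^2q^{\eps/2}/t\le Q^2q^{-\eps/2}$. So Lemma \ref{LemGauss} gives $\|K^1(z)_j\|\le C_\eps t_0^{-j}$.

Now apply Lemma \ref{LemPieri} twice. First take $y=1/z$ and lower $t_0$ to $tq^{\eps/4}$, which is at most $\rho$. Then take $y=z/Q$ and lower it to $t$, which is at most $Q/\rho$. We find that the right side has norm at most $C_\eps|\gamma(z)|t^{-k}$. Cauchy's estimate gives the asserted bound for $\|J_a\cL_{a+k}\|$. Finally $\ell(a,k)\le\|J_a\cL_{a+k}\|$, because the nonzero vectors $J_as_\lambda$ are orthonormal and include those with $\lambda_1=a$.
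\end{proof}

\begin{cor}\label{CorTail}{\bf (Decay for curves).}
Let $D=1$ and $1/4<\alpha<1/2$. Then
\begin{equation}\label{EqAlpha}
\ell(a,k)\le C_\alpha\,q^{\,1-2\alpha-(1-\alpha)a-\alpha k}.
\end{equation}
In types A and B/C this holds for $0<\alpha<1/2$. Moreover, for every integer $w\ge0$,
\begin{equation}\label{EqTail}
\Big(\sum_{|\lambda|+\lambda_1\ge w}|L_\lambda|^2\Big)^{1/2}\le C\,q^{(1-w)/3}.
\end{equation}
\end{cor}

\begin{proof}
Take $t=q^\alpha$ and $\rho=q^{1-\alpha}$ in Theorem \ref{ThmRow}. In types A and B/C, \eqref{EqGamma} gives $|\gamma(z)|\le C_\alpha q^{1-2\alpha}$ on $|z|=\rho$. For another curve the same holds because $\rho<q^{3/4}$ and the constant may depend on the cover. This proves \eqref{EqAlpha}.

The exponent in \eqref{EqAlpha} equals $\frac13(1-2a-k)+(\alpha-\frac13)(a-k-2)$. Choosing the better of $\alpha=\frac13\pm\frac1{15}$ gives
\[
\ell(a,k)\le C\,q^{(1-2a-k)/3}\,q^{-|a-k-2|/15}.
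\]
Here $2a+k=|\lambda|+\lambda_1$. When $2a+k$ is fixed, the integers $a-k-2$ are distinct. Summing the squares over these, and then over $2a+k\ge w$, gives \eqref{EqTail}.
\end{proof}

\subsection{Failure of faster decay: hooks}

\begin{prop}\label{PropHook}{\bf (Stable values of hooks).}
Let $D=1$. For every $j\in\Z$ the limit
\[
\beta_j=\lim_{a\to\infty}(-1)^{a+j}q^a\,L_{(a+1,1^{a+j})}
\]
exists, and $\beta_j\neq0$ for at least one $j$.
\end{prop}

\begin{proof}
Substitute $p_{r,c}\mapsto z^r-v^r$. This is the specialization to one even and one odd variable in the alphabet of the trivial character \cite[I.3, Example 23]{Mac}. It sends $s_{(a+1,1^b)}$ to $(z-v)z^a(-v)^b$, and it kills $s_\lambda$ for every other nonempty label. By Lemma \ref{LemGF} and \eqref{EqLocal}, near the origin we have
\[
L_\varnothing+(z-v)\sum_{a,b\ge0}L_{(a+1,1^b)}z^a(-v)^b=\frac{R(z,v)}{1-zv/q},
\]
where
\[
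R(z,v)=\gamma(z)\,(1-z/q)\prod_{r,c}\kappa_{r,c}(1-v^r).
\]
On the polydisc $|z|<q^{3/4}$, $|v|<q^{2/5}$, formula \eqref{EqKappa} gives $\log\kappa_{r,c}(1-v^r)=O(q^{-r/10})$ for large $r$. So $R$ is holomorphic there. The same is true of
\[
S(z,v):=(1-zv/q)\sum_{a,b}L_{(a+1,1^b)}z^a(-v)^b=\frac{R(z,v)-(1-zv/q)L_\varnothing}{z-v},
\]
since the numerator vanishes on the diagonal near the origin, and hence on the whole diagonal.

Write $S=\sum S_{a,b}z^av^b$, with $S_{a,b}=0$ for $b<0$. Dividing by $1-zv/q$ gives
\[
(-1)^{a+j}q^aL_{(a+1,1^{a+j})}=\sum_{i=0}^aq^iS_{i,i+j}.
\]
For $q^{1/4}<|v|<q^{2/5}$ the point $(q/v,v)$ lies in the polydisc, so the series for $S$ converges absolutely at that point. Thus the limits $\beta_j$ exist, and on this annulus
\begin{equation}\label{EqBeta}
\sum_{j\in\Z}\beta_jv^j=S(q/v,v)=\frac{R(q/v,v)}{q/v-v}.
\end{equation}
None of the factors defining $R(q/v,v)$ vanishes identically, and the product of those with large $r$ has no zero. Hence \eqref{EqBeta} is not identically zero.
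\end{proof}

\section{Statistics on squarefree polynomials and orbit configuration spaces}

\subsection{A point-counting formula}

The stable values determine the counts for every $n$.

\begin{thm}\label{ThmInversion}{\bf (Point counts in terms of stable values).}
For every label $\nu$ of size $n$,
\[
E_n(\chi^\nu)=\sum_{i\ge1}(-1)^{i-1}L_{\nu^{(i)}},
\]
and the series converges absolutely.
\end{thm}

\begin{proof}
By \eqref{EqBernstein}, $\Omega(1)\,\tau_1^{-1}\cL_k=\sum_aJ_a^*\cL_k$. The coefficient of $s_\nu$ in this series is $(-1)^{i-1}L_{\nu^{(i)}}$ if $k=|\nu^{(i)}|$, and is zero if there is no such $i$. Multiply by $v^k$ and sum over $k$. By Lemma \ref{LemGF}, the series $\sum_i(-1)^{i-1}L_{\nu^{(i)}}v^{|\nu^{(i)}|}$ is the Taylor expansion of the coefficient of $s_\nu$ in
\[
\Omega(1)\prod_{r,c}g_{r,c}\big(1-v^r+v^rp_{r,c}\big).
\]
This coefficient is holomorphic in $|v|<q^{1/2}$. At $v=1$ it equals $E_n(\chi^\nu)$, by \eqref{EqPhi}.
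\end{proof}

The error we have to estimate is therefore
\begin{equation}\label{EqDelta}
\Delta(\nu):=E_n(\chi^\nu)-L(P_{\chi^\nu})=\sum_{i\ge2}(-1)^{i-1}L_{\nu^{(i)}}.
\end{equation}
For $i\ge2$ the label $\lambda=\nu^{(i)}$ satisfies
\begin{equation}\label{EqShape}
\lambda_1=\nu_1+1,\qquad|\lambda|-\lambda_1=n-\nu_1-\nu_i+i-2,\qquad|\lambda|+\lambda_1\ge n+i.
\end{equation}

\subsection{Asymptotic formulas}

\begin{thm}\label{ThmMain}{\bf (Uniform stability for all class functions).}
Let $D=1$. For every $n$ and every class function $\chi$ on $\W_n$,
\[
|E_n(\chi)-L(P_\chi)|\le C\,q^{-(n+1)/3}\,\|\chi\|.
\]
In types A and B/C the constant $C$ is absolute.
\end{thm}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to bound the $\ell^2$ norm of $\Delta$ on the labels of size $n$. For fixed $i$ and $n$ the map $\nu\mapsto\nu^{(i)}$ is injective. So \eqref{EqDelta}, \eqref{EqShape} and the triangle inequality give
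\begin{equation}\label{EqMinkowski}
\Big(\sum_{|\nu|=n}|\Delta(\nu)|^2\Big)^{1/2}\le\sum_{i\ge2}\Big(\sum_{|\lambda|+\lambda_1\ge n+i}|L_\lambda|^2\Big)^{1/2}.
\end{equation}
By \eqref{EqTail} the right side is at most $C\sum_{i\ge2}q^{(1-n-i)/3}\le Cq^{-(n+1)/3}$.
\end{proof}

\begin{thm}\label{ThmSharp}{\bf (The exponent $1/3$ is optimal).}
Fix a cover with $D=1$, and fix $j\in\Z$. As $b\to\infty$ with $a\ge b$,
\[
\Delta\big((a,b,1^{a+j})\big)=(-1)^{a+j+1}\big(\beta_j+o(1)\big)\,q^{-a}.
\]
Consequently $\liminf_{n\to\infty}q^{n/3}\max_{|\nu|=n}|\Delta(\nu)|>0$.
\end{thm}

\begin{proof}
Let $\nu=(a,b,1^{a+j})$. Then $\nu^{(2)}=(a+1,1^{a+j})$, so Proposition \ref{PropHook} evaluates the first term of \eqref{EqDelta}. For $i\ge3$, the label $\nu^{(i)}$ has first row $a+1$ and at least $a+b+j+i-3$ other boxes. By \eqref{EqAlpha} with $\alpha=2/5$, these terms contribute $O(q^{-a-2b/5})$ in total.

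For the last assertion choose $j$ with $\beta_j\ne0$. Given $n$, put $a=\lceil(n-j)/3\rceil$ and $b=n-j-2a$. Then $a-2\le b\le a$ and $|\nu|=n$.
\end{proof}

For other shapes the error is smaller.

\begin{prop}\label{PropIndividual}{\bf (Bounds for individual characters).}
In types A and B/C, for $0<\eps<1/2$ and every label $\nu$ of size $n$,
\[
|\Delta(\nu)|\le C_\eps\,q^{-(1-\eps)\max\{\nu_1,\,(n-\nu_2)/2\}},
\qquad
|E_n(\chi^\nu)|\le C_\eps\,q^{-(1-\eps)(n-\nu_1)/2}.
\]
\end{prop}

\begin{proof}
Insert \eqref{EqAlpha} and \eqref{EqShape} in \eqref{EqDelta} and sum over $i$. This gives
\[
|\Delta(\nu)|\le C_\alpha\, q^{-(1-\alpha)\nu_1-\alpha(n-\nu_1-\nu_2)}.
\]
The choices $\alpha=\eps$ and $\alpha=(1-\eps)/2$ prove the first bound.

For nonempty $\lambda$, \eqref{EqAlpha} implies $|L_\lambda|\le C_\alpha q^{1-2\alpha-\alpha|\lambda|}\le C_\alpha q^{-(3\alpha-1)|\lambda|}$. Also $|L_\varnothing|=\gamma(1)\le1$. Choose $\alpha$ with $3\alpha-1=(1-\eps)/2$. Since $|\nu^{(i)}|\ge n-\nu_1+i-1$, Theorem \ref{ThmInversion} gives the second bound.
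\end{proof}

We next consider arbitrary character polynomials, which need not be of the form $P_\chi$ for a class function $\chi$ on $\W_n$.

\begin{thm}\label{ThmDegree}{\bf (Character polynomials of growing degree).}
In types A and B/C, for $\eps>0$ and $\deg P\le n$,
\[
|E_n(P)-L(P)|\le C_\eps\,q^{-(1-\eps)(n-\deg P)}\,\|P\|.
\]
For fixed $q$ and integers $k_n\ge0$, the supremum of $|E_n(P)-L(P)|$ over $\deg P\le k_n$, $\|P\|\le1$ tends to zero if and only if $n-k_n\to\infty$.
\end{thm}

\begin{proof}
We may assume $\eps\le1/4$. By \eqref{EqF} and \eqref{EqFactor},
\[
F(z)=\frac{\gamma(z)}{1-z}\,\Omega(1)\,\Omega(1/z)^{-1}\,\Omega(z/q)^{-1}K^0(z).
\]
Each coefficient is holomorphic in $0<|z|<q$ away from $z=1$, and the residue of $F$ at $z=1$ is $-\cL$.

Let $|z|=q^{1-\eps}$. Then $|\gamma(z)/(1-z)|\le C_\eps$ by \eqref{EqGamma}. Lemma \ref{LemGauss} applies with $t=q^\eps$. Apply Lemma \ref{LemPieri} with $y=z/q$, $1/z$ and $1$ in turn, lowering $t$ to $q^{2\eps/3}$, $q^{\eps/3}$ and $1$. We obtain $\|F(z)_k\|\le C_\eps$ for all $k$. By the residue theorem,
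\[
\sum_{|\lambda|=k}\big(E_n(P_\lambda)-L_\lambda\big)s_\lambda=\frac1{2\pi i}\oint_{|z|=q^{1-\eps}}F(z)_k\,z^{k-n-1}\,dz,
\]
so this vector has norm at most $C_\eps q^{-(1-\eps)(n-k)}$. Sum over $k\le\deg P$ and apply the Cauchy--Schwarz inequality in the orthonormal basis $P_\lambda$. This proves the estimate, and with it the sufficiency of $n-k_n\to\infty$.

Conversely, suppose that $n-k_n\le b_0$ for infinitely many $n$. By Proposition \ref{PropHook} there is a hook $\lambda=(b,1^e)$ with $b>b_0$ and $L_\lambda\ne0$. For large such $n$, let $\nu=(n-|\lambda|,b,1^e)$ and $P=P_{\nu^{(2)}}$. Then $\|P\|=1$ and $\deg P\le n-b+1\le k_n$. By \eqref{EqP}, $E_n(P)=-E_n(P_\lambda)$, which tends to $-L_\lambda\neq0$. But $L(P)$ tends to zero by \eqref{EqTail}.
\end{proof}

\begin{thm}\label{ThmHigher}{\bf (Uniform stability in higher dimension).}
Let $D\ge2$ and $\eps>0$. For every $n$ and every class function $\chi$ on $\W_n$,
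\[
|E_n(\chi)-L(P_\chi)|\le C_\eps\,q^{-(1/2-\eps)n}\,\|\chi\|.
\]
\end{thm}

\begin{proof}
Let $q^{1/4}\le t<q^{1/2}$ and $\rho=t^2$. Then $\rho<q$ and $t\rho<Q$, so Theorem \ref{ThmRow} gives
\begin{equation}\label{EqHigher}
\ell(a,k)=O\big(t^{-(2a+k)}\big),
\end{equation}
with a constant depending on $t$ and the cover. At most $w+1$ pairs $(a,k)$ have $2a+k=w$. Inequality \eqref{EqMinkowski} holds in every dimension, and its right side is therefore $O((n+1)^{1/2}t^{-n})$. Choose $t>q^{1/2-\eps}$.
\end{proof}

\subsection{Examples}

\begin{example}{\bf (The secondary term in type B/C).}
Let $N_r$ be the number of monic irreducible polynomials of degree $r$ other than $T$. Substituting \eqref{EqGamma} in \eqref{EqBeta}, we find that the constants in Theorem \ref{ThmSharp} are given on $q^{1/4}<|v|<q^{2/5}$ by
\[
\sum_j\beta_jv^j=\frac{1-v}{v(1+v)}\prod_{r\ge1}\Big(1+\frac{v^r(1-v^r)}{q^r(1+v^r)}\Big)^{N_r}\exp\Big(\frac{(1-v^r)^2}{r\,v^r}\Big).
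\]
\end{example}

\begin{example}\label{ExRange}{\bf (The stable range for the hyperplane complements).}
In type B/C, fix $\nu$ of size $n$. By \eqref{EqTrace} and \eqref{EqJRW}, $\Delta(\nu)$ is a convergent power series in $-1/q$. Its $d$th coefficient is the multiplicity of $\chi^\nu$ in $H^d(\cM_{BC_n}(\C);\C)$ minus the corresponding stable multiplicity. Since the constant in Theorem \ref{ThmMain} is absolute, we may let $q\to\infty$. We conclude that this coefficient vanishes whenever $n\ge3d$.

In the same way, \eqref{EqTail} shows that every label $\lambda$ with nonzero stable multiplicity in degree $d$ has $|\lambda|+\lambda_1\le3d+1$. So the decomposition of $H^d$ into irreducibles is stable for $n\ge3d+1$. This is the range found in type A by Hersh and Reiner \cite{HR}.
\end{example}

\begin{example}\label{ExSurface}{\bf (The exponent $1/2$ for a surface).}
Let $G=1$ and $U=\mathbb P^1\times\mathbb P^1$. Then $Z_U(y)^{-1}=(1-y)(1-qy)^2(1-q^2y)$, and the only pole of $\gamma$ in $|z|<Q$ is a simple pole at $z=q$. The substitution $p_{r,c}\mapsto z^r$ in Lemma \ref{LemGF} gives
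\[
\sum_aL_{(a)}z^a=\gamma(z)\,(1-z/Q)\prod_{r,c}\kappa_{r,c}(1).
\]
The last product is holomorphic in $|z|<Q$ and positive at $z=q$. Hence $q^aL_{(a)}$ has a nonzero limit. By \eqref{EqDelta} and \eqref{EqHigher} with $t=q^{2/5}$,
\[
\Delta((a,a))=-L_{(a+1)}+O(q^{-6a/5}).
\]
This has exact order $q^{-n/2}$, where $n=2a$. So $1/2$ cannot be replaced by a larger number in Theorem \ref{ThmHigher}.
\end{example}

\end{document}
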